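\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\title{Maximum Matchings in Random Graphs in Linear Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The binomial random graph $G(n,p)$ is the standard input for the average-case analysis of matching algorithms. When $p=c/n$ and $c<e$, the greedy algorithm of Karp and Sipser finds a maximum matching with high probability. Chebolu, Frieze and Melsted gave an algorithm with linear expected running time when $c$ is a sufficiently large constant, and left the intermediate densities open.

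We close this gap. We present an algorithm which always returns a maximum matching, and whose expected running time on $G(n,p)$ is $O(n+pn^2)$, uniformly in $p$. The analysis adapts an idea of Gao, MacRury and Pra\l{}at from the semi-random graph process: random edges that a greedy algorithm cannot use are stored, and they later complete augmenting paths.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

In this paper, we study the time needed to find a maximum matching in the \textbf{binomial random graph} $G(n,p)$, in which each pair of vertices of $[n]$ is an edge independently with probability $p$. An algorithm receives $p$ and the adjacency lists of the graph. It runs on a random access machine on which arithmetic operations and random numbers have unit cost.

We also work with multigraphs. A loop adds two to the degree of its vertex and belongs to no matching. A \textbf{leaf} is a vertex of degree one. The \textbf{deficiency} $\df(H)$ is the number of vertices left unsaturated by a maximum matching of $H$.

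All implied constants are absolute, and $\delta$ denotes a positive absolute constant which may change from line to line. The notation $\tO(\cdot)$ hides a fixed power of $\ln n$. An event holds \textbf{with extreme probability} (\emph{w.e.p.}) if it fails with probability $n^{-\omega(1)}$, uniformly in $p$.

\subsection{Main Results}

We show that the average-case complexity of maximum matching is linear in the size of the input at every density.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a randomized algorithm which always returns a maximum matching, such that for all $n$ and all $p\in[0,1]$ its expected running time on $G(n,p)$ is at most $C(n+pn^2)$.
\end{theorem}

In particular, the expected running time on $G(n,c/n)$ is $O(n)$ for every constant $c$. The bound also holds when $np$ approaches the critical value $e$ at an arbitrary rate.

Our starting point is the strategy of Gao, MacRury and Pra\l{}at~\cite{GMP} for building a perfect matching in the semi-random graph process. Their player matches greedily, but keeps the edges that land on a matched pair $uv$, since two such edges may form an augmenting path $xuvy$. She finishes with a clean-up algorithm whose costs form a geometric series.

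We run a Karp--Sipser greedy algorithm and store the edges it deletes. We then restore the graph in reverse order, making the matching maximum each time the graph doubles in size. Unlike the player in~\cite{GMP}, we cannot aim an edge at an unsaturated vertex. However, many greedy pairs $uv$ carry stored edges $ux$ and $vy$ whose ends $x,y$ are uniformly random in the remaining graph. If that graph has large deficiency, then there is a good chance that one of its maximum matchings misses both $x$ and $y$, and so $xuvy$ is augmenting. This keeps the deficiency small at all large scales. As a result, few augmentations are performed on large graphs, and their expected costs decay geometrically as the scale decreases.

\subsection{Previous Results}

For arbitrary graphs with $m$ edges, the algorithm of Micali and Vazirani~\cite{MV} runs in time $O(m\sqrt n)$. A recent preprint~\cite{OAI} gives a randomized algorithm with running time $(n+m)^{1+o(1)}$. We use neither result.

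For random graphs, Motwani~\cite{Mot} obtained time $O(m\log n)$ with high probability when the average degree is at least $\ln n$. Bast, Mehlhorn, Sch\"afer and Tamaki~\cite{BMST} extended this to sufficiently large constant average degree. When $np$ is at least a large multiple of $\ln n$, even time $O(n)$ is possible~\cite{NSS}.

Karp and Sipser~\cite{KS} introduced their greedy algorithm for $G(n,c/n)$. Aronson, Frieze and Pittel~\cite{AFP} proved that, with high probability, it is exact for $c<e$ and is within $n^{1/5+o(1)}$ of the optimum for $c>e$. For $c=e$, repeated leaf removal leaves a core of order $n^{3/5}$~\cite{BC}, which is small enough for~\cite{MV}. For $c>e$, the matching number of the core was determined by Frieze and Pittel~\cite{FP}.

The closest earlier result is due to Chebolu, Frieze and Melsted~\cite{CFM}. They repair the Karp--Sipser matching in $O(n)$ expected time, provided $c$ is sufficiently large, and they too exploit randomness left in the unused edges. To our knowledge, no linear bound was known between $e$ and their constant. Linear-time algorithms are also known for random regular graphs~\cite{AF}, where a greedy reduction is likewise unwound, and for $k$-matchings in random graphs of minimum degree $k+1\ge3$~\cite{Ana}.

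The truncated Poisson degrees and the negative drift of the number of leaves in Section~\ref{sec:greedy} go back to~\cite{AFP}. We derive them again because we need tail bounds that are uniform in $p$. Apart from standard concentration inequalities, we rely on two classical results.

\begin{theorem}[Edmonds~\cite{Edm}; Gabow and Tarjan~\cite{GT}]\label{thm:search}
Given a matching in a multigraph with $s$ vertices and edges in total, one can find an augmenting path, or decide that the matching is maximum, in time $O(s)$.
\end{theorem}

\begin{theorem}[Gallai--Edmonds; see~\cite{LP}]\label{thm:GE}
Let $D(H)$ be the set of vertices missed by some maximum matching of $H$, and let $A$ be the set of their neighbours outside $D(H)$. Then $H[D(H)]$ has exactly $|A|+\df(H)$ components, each of odd order.
\end{theorem}

\section{The Algorithm}

\subsection{Warming-up}\label{sec:warm}

We first dispose of the extreme densities. Assume that $n$ is large, and put $q=-\ln(1-p)$.

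If $q<1/(2n)$, then we solve each component $K$ separately in time $O(|K|^3)$. The order of the component of a given vertex is dominated by the size of a binomial branching process with mean offspring at most $1/2$, so it has bounded second moment. The expected total time is therefore $O(n)$.

If $q>q_1:=20\ln n/n$, then we retain each edge with probability $(1-e^{-q_1})/p$ and solve the resulting instance, whose parameter is $q_1$. Apply Hall's theorem to two disjoint sets of $\lfloor n/2\rfloor$ vertices. It shows that the retained graph has deficiency at most one, except with probability at most
\[
2\sum_{k\ge1}n^{2k-1}e^{-q_1kn/4}=O(n^{-4}).
\]
In the exceptional case we solve the original instance in time $O(n^3)$.

Hence, it suffices to achieve expected time $O(qn^2)$ when
\begin{equation}\label{eq:range}
\frac1{2n}\le q\le\frac{20\ln n}{n}.
\end{equation}
Give each edge an independent $\mathrm{Po}(q)$ multiplicity conditioned to be positive, and add $\mathrm{Po}(q/2)$ loops at each vertex. This takes expected time $O(qn^2)$ and does not change the matching problem. All multiplicities $m_{xy}$ are now independent Poisson variables, so a multigraph $H$ has probability proportional to its \textbf{weight}
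\[
\frac{q^{|E(H)|}}{2^{\mathrm{loops}(H)}\prod_{x\le y}m_{xy}!}.
\]
Conditional on its degrees $(d_v)$, the multigraph is thus given by a uniformly random pairing of half-edges. If $S=\sum_v d_v$ is even, then the total weight of the multigraphs with these degrees is
\begin{equation}\label{eq:weight}
q^{S/2}(S-1)!!\Big/\prod_v d_v!.
\end{equation}

\subsection{The Two Stages}

For a multigraph without isolated vertices, let $N$ be the number of vertices, $S$ the degree sum and $Y$ the number of leaves, and let $X=\sum_v\max\{d_v-2,0\}$. A subscript $t$ refers to the multigraph $G_t$ defined next.

The \textbf{greedy stage} starts from $G_0$, our multigraph with its isolated vertices removed. While $G_t$ is nonempty, step $t$ is as follows.
\begin{enumerate}[label=($A_{\arabic*}$)]
\item Let $u_t$ be a uniformly random leaf of $G_t$. If there is no leaf, then let $u_t$ be a uniformly random vertex.
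\item Follow a uniformly random half-edge at $u_t$ to the other end $v_t$ of its edge.\item Delete $u_t$, $v_t$ and all vertices that become isolated. Store the deleted edges, and call the result $G_{t+1}$.
\end{enumerate}
If $u_t\ne v_t$, then $u_tv_t$ is a \textbf{greedy edge}. The deleted vertices not on a greedy edge are \textbf{lost}, and $\ell_t$ denotes their number at step $t$. Thus,
\begin{equation}\label{eq:def}
\df(G_t)\le\df(G_{t+1})+\ell_t.
\end{equation}

Let $t_0$ be the first time at which there is no leaf. \textbf{Epoch} $i$ consists of the steps $t\ge t_0$ with $2^{i-1}<S_t\le2^i$. Let $L_i$ be the number of vertices lost during it. If it is nonempty, then let $H_i$ and $H_i'$ be the multigraphs at its beginning and at its end.

The \textbf{clean-up stage} starts with the empty matching and processes the nonempty epochs in increasing order of $i$. When it reaches epoch $i$, it holds a maximum matching of $H_i'$, and does the following.
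\begin{enumerate}[label=($B_{\arabic*}$)]
\item Rebuild $H_i$ and add the greedy edges of epoch $i$ to the matching. This leaves $J_i:=L_i+\df(H_i')$ vertices unsaturated.
\item \textbf{Suppress}, one at a time, the matching edges $uv$ whose ends both have degree two. That is, replace the walk $xuvy$ by a new edge $xy$, possibly a loop. If $u$ and $v$ form a component, then simply remove them.
\item Apply Theorem~\ref{thm:search} until the matching is maximum. Then undo the suppressions in reverse order, replacing $xy$ by $xu$ and $vy$ if $xy$ is in the matching, and adding $uv$ otherwise.
\end{enumerate}
Finally, add the greedy edges of the steps $t<t_0$.

\begin{proposition}\label{prop:cost}
The algorithm returns a maximum matching in time
\[
O\Big(n+S_0+\sum_i\big(X(H_i)+Y(H_i)+J_i\big)J_i\Big),
\]
where the sum is over the nonempty epochs.
\end{proposition}

\begin{proof}
A suppression decreases the matching number by at least one, by the rule in $(B_3)$. It decreases it by at most one, since a matching either contains both $xu$ and $vy$, or has at most one edge meeting $\{u,v\}$. So $(B_3)$ yields a maximum matching of $H_i$. An edge at a leaf belongs to some maximum matching, so the final matching is maximum as well.

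The greedy stage takes time $O(n+S_0)$. Suppression preserves the degrees of the surviving vertices. Each survivor has degree different from two, is matched to such a vertex, or is unsaturated. The suppressed multigraph therefore has size $O(X(H_i)+Y(H_i)+J_i)$. There are at most $J_i/2$ successful searches, and the rest of the work for epoch $i$ takes time $O(2^i)$.
\end{proof}

\section{Analyzing the Greedy Stage}\label{sec:greedy}

\subsection{The Degree Sequence}

Put $\Delta=\lceil\ln^2n\rceil$. For a nonempty multigraph without isolated vertices and with $n_2$ vertices of degree two, define
\[
\pi=\frac{2n_2}{S},\qquad
\mu=\frac1S\sum_vd_v(d_v-1),\qquad
\mu_2=\frac1S\sum_vd_v(d_v-1)(d_v-2),
\]
and
\[
z=\sqrt{qS},\qquad a=\min\{z,1\}.
\]
By~\eqref{eq:range}, $a$ is within a polylogarithmic factor of $\sqrt{S/n}$ whenever $S\le n\Delta$.

\begin{lemma}\label{lem:typical}
W.e.p., $S_0\le2qn^2$ and every nonempty $G_t$ has the following properties.
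\begin{enumerate}[label=($C_{\arabic*}$)]
\item The maximum degree is at most $\Delta$, and $X=O(aS)+\tO(1)$.
\item $\pi\mu\le1-\delta a^2+\tO\big(\sqrt{a/S}+1/S\big)$.
\item If $S\ge n^{0.8}$ and $Y\le n^{0.22}$, then $S/N=\Theta(1+z)$ and
\[
\mu\le1+O(z),\quad \mu_2=O\big((1+z)^2\big),\quad
\pi=O\big(1/(1+z)\big),\quad 1-\pi\ge\delta a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $S_0$ and on the maximum degree are Poisson tail bounds. They give $z=O(\ln n)$, and they make the other claims trivial if $S<\Delta$. There are at most $n$ steps, so we may fix $t$.

Condition on the choices and deleted edges of the earlier steps, on the set of leaves of $G_t$, and on the set $B$ of its other vertices. We may assume that $b:=|B|\ge1$. Replace $G_t$ by any multigraph on the same vertices with the same leaves and with degrees at least two on $B$. At every earlier step, the vertex set, the set of leaves and the deleted edges are unchanged, and hence so is the probability of the choice made. Thus, $G_t$ is distributed over these multigraphs in proportion to their weights.

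Introduce a random variable $\lambda>0$ whose joint density with the degrees is proportional to
\[
e^{-\lambda^2/(2q)}\lambda^S\Big/\prod_vd_v!\qquad(S\text{ even}).
\]
Integrating over $\lambda$ gives a constant multiple of~\eqref{eq:weight}, as required. Given the degrees, $\lambda^2/q$ is chi-squared with $S+1$ degrees of freedom. So \emph{w.e.p.}\ either $S<\Delta$ or $z/2\le\lambda\le2z$. In particular, we need only consider $1/n\le\lambda=O(\ln n)$.

Given $\lambda$, the degrees on $B$ are independent copies of a variable $Z$, conditioned on the parity of their sum. Here $Z$ is $\mathrm{Po}(\lambda)$ conditioned to be at least two. Each parity of $Z$ has probability $\Omega(\min\{\lambda,1\})$, so the parity condition multiplies probabilities by $O(n)$. With $f=e^\lambda-1-\lambda$, we have
\begin{gather*}
2\Prob[Z=2]=\lambda^2/f,\qquad \E Z=\lambda(e^\lambda-1)/f,\\
\E[Z(Z-1)]=\lambda^2e^\lambda/f,\qquad
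\E[Z(Z-1)(Z-2)]=\lambda^3e^\lambda/f.
\end{gather*}
Moreover, $\Prob[Z\ne2]=O(\min\{\lambda,1\})$, and $Z\le\Delta$ \emph{w.e.p.} By Bernstein's inequality, \emph{w.e.p.}\ the four corresponding averages over $B$ differ from these values by $\tO(\sqrt{a/b}+1/b)$.

Since $\max\{2,\lambda\}\le\E Z\le2+\lambda$ and $X\le S$, we obtain $(C_1)$. Next,
\[
\pi\mu=\Big(1-\frac YS\Big)^2
\left(\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2+\tO\big(\sqrt{a/b}+1/b\big)\right).
\]
This gives $(C_2)$, because $1-Y/S\le\Delta b/S$ and $\sinh x\ge x+x^3/6$. Finally, under the assumptions of $(C_3)$ we have $a=\Omega(n^{-0.1})$. Up to errors $O(n^{-0.3})$, the values of $S/N$, $\pi$, $\mu$ and $\mu_2$ are then
\[
\E Z,\qquad \frac{\lambda}{e^\lambda-1},\qquad
\frac{\lambda}{1-e^{-\lambda}},\qquad \frac{\lambda^2}{1-e^{-\lambda}},
\]
respectively. This proves $(C_3)$.
\end{proof}

We call $G_t$ \textbf{typical} if it is empty or satisfies $(C_1)$--$(C_3)$. This depends only on its degree sequence.

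\subsection{The Expected Changes}

Let $\cF_t$ record the degrees of $G_0$, together with the choices and deleted edges of the steps before $t$. Conditional on $\cF_t$, the multigraph $G_t$ is a uniformly random pairing with known degrees.

\begin{definition}
Step $t$ is \textbf{quiet} if neither $G_t$ nor $G_{t+1}$ has a leaf, no vertex is lost, and each of $u_t,v_t$ has a neighbour in $V(G_{t+1})$.
\end{definition}

\begin{lemma}\label{lem:step}
Suppose that $G_t$ is nonempty and typical. Write $Y'=Y_{t+1}$, and omit the subscript $t$ elsewhere. Then $|Y'-Y|\le2\Delta$, $\ell\le2\Delta$ and $2\le S-S_{t+1}\le4\Delta$. Conditional on $\cF_t$, the following hold, where in $(D_3)$ and $(D_4)$ we assume that $S\ge n^{0.8}$ and $Y\le n^{0.22}$.
\begin{enumerate}[label=($D_{\arabic*}$)]
\item If $Y>0$, then
\[
\E[Y'-Y]\le-\delta a^2+\tO\Big(\sqrt{\frac aS}+\frac1S\Big),\qquad
\E[(Y'-Y)^2]=\tO\Big(a+\frac{Y+1}S\Big).
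\]
\item $\Prob[\ell>0]=\tO((Y+1)/S)$.
\item $\E[Y'^2-Y^2]\le-\delta a^2Y+O(1)$ and $\E\ell=O((Y+1)/N)$.
\item If $Y=0$, then the step is quiet with probability at least $\delta a^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deterministic bounds follow from the maximum degree, and they allow us to assume that $S\ge\Delta^4$. Let $h$ be the number of half-edges at $u$ and $v$ outside the chosen edge. Let $\xi$ count those among them that lead to a vertex of degree two outside $\{u,v\}$. Call the step \textbf{clean} if $u\ne v$ and these $h$ half-edges lead to distinct vertices outside $\{u,v\}$. Exposing the pairs one at a time shows that the step is clean with probability $1-O(\Delta^3/S)$. In a clean step,
\begin{equation}\label{eq:leaves}
Y'\le Y-\mathbf 1_{\{Y>0\}}+\xi.
\end{equation}

If $Y>0$, then $\E h=\mu S/(S-1)$, so $\E\xi\le\pi\mu+\tO(1/S)$. The first part of $(D_1)$ follows from $(C_2)$. For the second part, observe that $Y'=Y$ whenever $v$ has degree two and its other edge leads to another vertex of degree two. This fails with probability $O((X+Y)/S)$, and we apply $(C_1)$. A clean step loses a vertex only if one of the $h$ half-edges leads to a leaf. This proves $(D_2)$.

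Now assume that $(C_3)$ applies. The degree of a uniformly random vertex is stochastically dominated by the size-biased degree. Hence, whether or not $Y=0$,
\[
\E h\le2\mu+\tO(1/S)\le2+O(z),\qquad
\E h^2=O(\mu+\mu_2)=O\big((1+z)^2\big).
\]
It follows that $\E\xi^2=O(\pi\E h+\pi^2\E h^2)=O(1)$. Squaring~\eqref{eq:leaves} gives the first part of $(D_3)$. Here the error in $(C_2)$ is $o(a^2)$, and steps that are not clean contribute $\tO((Y+1)/S)$.

There are three ways to lose a vertex.
\begin{itemize}
\item The chosen edge is a loop. This has probability $O(1/N)$.
\item One of the $h$ half-edges leads to a leaf. The expected number of such leaves is $O(Y\,\E h/S)=O(Y/N)$.
\item All half-edges of a vertex of degree at least two are paired with some of the $h$ half-edges. Considering only its first two half-edges, we see that the expected number of such vertices is $O(N\,\E h^2/S^2)=O(1/N)$.
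\end{itemize}
This proves the second part of $(D_3)$.

Finally, if $Y=0$, then a clean step with $\xi=0$ is quiet. Each successive half-edge leads to a new vertex of degree at least three with probability at least $\rho:=1-\pi-O(\Delta^2/S)$. By Jensen's inequality, the step is quiet with probability at least $\rho^{\E h}-O(\Delta/S)$. If $z\le1$, then $\rho^{\E h}\ge(\delta z)^{2+O(z)}=\Omega(z^2)$. If $z>1$, then $\rho\ge\delta$ and $1-\rho=O(1/z)$, so $\rho^{\E h}=\Omega(1)$.
\end{proof}

\subsection{Counting Lost Vertices and Quiet Steps}

We begin with a crude bound that covers all epochs.

\begin{lemma}\label{lem:total}
W.e.p., $Y_t\le n^{0.215}$ for all $t\ge t_0$, and $\sum_{t\ge t_0}\ell_t\le n^{0.22}$.
\end{lemma}

\begin{proof}
Put $\theta=n^{-0.21}$. If $G_t$ is typical and $0<Y\le n^{0.215}$, then $(D_1)$ gives
\[
\ln\E\big[e^{\theta(Y'-Y)}\mid\cF_t\big]
\le-\delta\theta a^2+
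\tO\Big(\theta\sqrt{\frac aS}+\frac\theta S+\theta^2a+\frac{\theta^2n^{0.215}}S\Big).
\]
If $S\ge n^{0.61}$, then $a=\Omega(n^{-0.195})$ and the right-hand side is negative. The error terms, summed over all positive integers $S<n^{0.61}$, amount to
\[
\tO\big(\theta n^{0.2075}+\theta^2n^{0.415}\big)=o(1).
\]
Each value of $S$ occurs at most once in the process.

Start just after a step at which $Y=0$, so that there are at most $2\Delta$ leaves. Stop when $Y$ is zero, when $Y$ exceeds $n^{0.215}$, or when the multigraph is not typical. Until then, $e^{\theta Y_t}$ is a supermartingale up to a cumulative factor $1+o(1)$. So the probability of stopping with $Y>n^{0.215}$ is $O(\exp(-n^{0.005}))$. A union bound over the starting step, together with Lemma~\ref{lem:typical}, proves the first claim.

While the multigraphs are typical and $Y_t\le n^{0.215}$, the conditional probabilities in $(D_2)$ sum to $\tO(n^{0.215})$. The Chernoff bound for adapted indicators and the bound $\ell_t\le2\Delta$ now give the second claim.
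\end{proof}

Let $\cE$ be the event that the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:total} hold. Call epoch $i$ \textbf{large} if $2^i\ge n^{0.85}$, and \textbf{full} if $S_{t_0}>2^i$. On $\cE$, only indices with $2^i\le4qn^2$ occur, and we consider no others. Put
\[
a_i=\min\big\{\sqrt{q2^i},1\big\},\qquad W=\lceil n^{0.54}\rceil.
\]
For a large epoch, $a_i=\Omega(n^{-0.075})$.

\begin{lemma}\label{lem:epoch}
For each large epoch $i$, we have $\E[L_i\mathbf 1_{\cE}]=O(a_i^{-2})$. Moreover, w.e.p.\ every large full epoch contains at least $W$ quiet steps.
\end{lemma}

\begin{proof}
Stop the process if, at some time $t\ge t_0$, $G_t$ is not typical or $Y_t>n^{0.215}$. This does not happen on $\cE$. All sums below are over the steps of epoch $i$ before stopping.

By $(C_3)$, at these steps $N_t=\Theta(N_*)$, where $N_*=2^i/(1+\sqrt{q2^i})$. In particular, there are $O(N_*)$ steps. Summing the first part of $(D_3)$ yields
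\[
\delta a_i^2\,\E\sum_tY_t\le n^{0.43}+O(N_*)=O(N_*).
\]
The second part then gives $\E\sum_t\ell_t=O(a_i^{-2})$.

On $\cE$, a large full epoch has $T\ge2^i/(9\Delta)$ steps. Let $g$ be the number of them with $Y_t=0$. By $(D_1)$ and Azuma's inequality, \emph{w.e.p.}
\[
-n^{0.215}\le\sum_t(Y_{t+1}-Y_t)
\le-\delta a_i^2(T-g)+2\Delta g+\tO(2^{i/2}).
\]
Since $a_i^22^{i/2}=\Omega(n^{0.275})$, we get $g=\Omega(a_i^22^i/\Delta^2)$. By $(D_4)$ and the Chernoff bound, \emph{w.e.p.}\ the number of quiet steps is $\Omega(a_i^42^i/\Delta^2)=\Omega(n^{0.55}/\Delta^2)$, which exceeds $W$.
\end{proof}

\section{Analyzing the Clean-up Stage}

It remains to bound $\df(H_i)$. Lemma~\ref{lem:total} and~\eqref{eq:def} give $n^{0.22}$, whereas in the largest epochs we need a constant.

\subsection{Reducing to Traps}

Borrowing the colour used in~\cite{GMP}, we call an ordered pair $(x,y)$ of distinct vertices of $H$ \textbf{red} if some maximum matching of $H$ misses both. In this subsection, $H$ has minimum degree at least two, and $\sigma=\sigma(H):=a^2\Delta^{-12}$.

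\begin{definition}
A \textbf{trap} is a pair $(D,A)$ of disjoint vertex sets with $1\le|D|\le\sigma N$, such that:
\begin{enumerate}[label=($E_{\arabic*}$)]
\item Every edge meeting $D$ has both ends in $D\cup A$.
\item Every vertex of $A$ has at least two edges to $D$.
\item $H[D]$ has no leaf.
\end{enumerate}
Let $\kappa(H)$ be the largest value of $|D|$ over all traps, or zero if there is none.
\end{definition}

\begin{proposition}\label{prop:red}
If $\df(H)\ge\kappa(H)+3$, then $H$ has at least $\sigma^2N^2$ red pairs.
\end{proposition}

\begin{proof}
Consider a vertex set $A$ and a family $\cK$ of odd components of $H-A$ whose union $D$ has at most $\sigma N$ vertices. We claim that
\begin{equation}\label{eq:surplus}
|\cK|-|A|\le\kappa(H).
\end{equation}
Choose $(A,\cK)$ to maximize the left-hand side, then to minimize $|D|$, and then to minimize $|A|$. We may assume that the maximum is positive.

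Property $(E_1)$ is immediate. If a vertex of $A$ has neighbours in at most one member of $\cK$, then we can discard that vertex, and that member if it exists. This contradicts our choice, so $(E_2)$ holds. Suppose that $w$ is a leaf of some $K\in\cK$, with neighbour $w'$. Then $K-w'$ has even order and has $\{w\}$ as a component, so it has a second odd component. Moving $w'$ to $A$ and replacing $K$ by these two components contradicts the minimality of $|D|$. Thus $(D,A)$ is a trap, and~\eqref{eq:surplus} follows from $|\cK|\le|D|$.

Theorem~\ref{thm:GE} and~\eqref{eq:surplus} imply that $|D(H)|>\sigma N$. For $x\in D(H)$ we have $\df(H-x)=\df(H)-1$. Apply Theorem~\ref{thm:GE} to $H-x$, and add $x$ to the resulting set $A$. Since $\df(H)-2>\kappa(H)$, we obtain $|D(H-x)|>\sigma N$. Finally, $(x,y)$ is red for every $y\in D(H-x)$.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $H$ be a uniformly random pairing with a typical degree sequence, minimum degree at least two, and $S\ge n^{0.8}$. Then $\E\kappa(H)=O(a^{-2}\ln(2/a))$.
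\end{lemma}

\begin{proof}
We count the traps with $r$ edges between $D$ and $A$, and $r'$ edges inside $D$. Put $k=r+r'$ and $R=S-2k$. Note that $|D|\le k\le\Delta\sigma S$.

To specify a trap, we first mark each half-edge at $D$ as outer or inner, so that no vertex has exactly one inner half-edge. We also select at least two half-edges at each vertex of $A$. The number of ways to choose $D$, $A$ and these markings is at most the coefficient of $\alpha^r\beta^r\gamma^{2r'}$ in $\prod_v(1+g_{d_v})$, where
\[
g_d=(\alpha+\gamma)^d-d\alpha^{d-1}\gamma+(1+\beta)^d-1-d\beta.
\]
There are $r!\,(2r'-1)!!$ ways to pair the outer half-edges with the selected ones, and the inner ones with each other. Each occurs with probability at most $R^{-k}$.

The polynomial has nonnegative coefficients. We bound the required coefficient by evaluating at
\[
\alpha=\sqrt{\mu r/R},\qquad \beta=\sqrt{r/(\mu R)},\qquad \gamma=\sqrt{2r'/R},
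\]
with the convention $0^0=1$. By Stirling's formula, the expected number of these traps is
\begin{equation}\label{eq:moment}
O(\sqrt k)\exp\Big(\sum_vg_{d_v}-k\Big).
\end{equation}

We have $\mu\ge1$, so $(C_2)$ gives $\pi\le\pi\mu\le1-\delta a^2$. Also, $S/R=1+o(a^2)$. Hence the quadratic terms of $\sum_vg_{d_v}$ sum to
\[
n_2(\alpha^2+\gamma^2)+\frac{\mu S}2\beta^2
=\frac SR\Big(\frac{1+\pi\mu}2\,r+\pi r'\Big)\le(1-\delta a^2)k.
\]
Let $\eta=\max\{\alpha,\beta,\gamma\}$, so that $\eta^2=O(\Delta k/S)=O(\Delta^2\sigma)$. The remaining terms come from the vertices of degree at least three, of which there are at most $X=O(aS)$. They contribute
\[
O(aS\Delta^3\eta^3)=O(a\Delta^5\sqrt\sigma\,k)=o(a^2k).
\]

Summing~\eqref{eq:moment} over $r$, we find that the expected number of traps with a given value of $k$ is $O(k^{3/2}e^{-\delta a^2k})$. Therefore,
\[
\E\kappa(H)\le k_0+\sum_{k>k_0}O\big(k^{5/2}e^{-\delta a^2k}\big)
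\]
for every $k_0$. Taking $k_0$ to be a large constant multiple of $a^{-2}\ln(2/a)$ finishes the proof.
\end{proof}

\subsection{Using the Stored Edges}

Call step $t$ \textbf{promising} if it is quiet, $S_{t+1}\ge n^{0.85}/4$, and $\df(G_{t+1})\ge\kappa(G_{t+1})+3$.

\begin{lemma}\label{lem:promising}
W.e.p.\ there are at most $n^{0.53}$ promising steps.
\end{lemma}

\begin{proof}
For each quiet step $t$, choose a uniformly random stored edge from $u_t$ to $V(G_{t+1})$, and let $x_t$ be its other end. Define $y_t$ from $v_t$ in the same way. Call the step \textbf{successful} if $(x_t,y_t)$ is red in $G_{t+1}$. In that case, we may add $x_tu_t$ and $v_ty_t$ to a maximum matching of $G_{t+1}$, so
\[
\df(G_t)\le\df(G_{t+1})-2.
\]
We use~\eqref{eq:def} at all other steps. Since $\df(G_{t_0})\ge0$, on $\cE$ there are at most $n^{0.22}/2$ successful steps.

We now expose the process backwards. Let $\Lambda$ record, for every step $s$, the vertices $u_s,v_s$, the set $V(G_s)$, and whether the step is quiet. Let $\mathcal B_t$ record $\Lambda$, $G_{t+1}$ and the pairs $(x_s,y_s)$ with $s>t$. This information increases as $t$ decreases. It determines whether step $t$ is promising, and which later steps are successful.

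Suppose that step $t$ is quiet. We claim that, conditional on $\mathcal B_t$, the vertices $x_t,y_t$ are independent and uniform in $V(G_{t+1})$. To see this, condition also on the numbers of edges from $u_t$ and from $v_t$ to $V(G_{t+1})$, and on all other edges of $G_0$. Move the far ends of the unexposed edges arbitrarily within $V(G_{t+1})$. The vertices of this set have degree at least two in $G_{t+1}$, so none of them is a leaf or isolated at any earlier time. The degrees of all other vertices do not change. Thus, every step has the same vertex set, the same leaves and the same probability for its recorded choice, and the same steps are quiet. The conditional law of the far ends is therefore the one given by independent $\mathrm{Po}(q)$ multiplicities with prescribed totals. Under this law they are independent and uniform, as claimed.

By Proposition~\ref{prop:red}, a promising step is successful with conditional probability at least
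\[
\sigma(G_{t+1})^2=\Omega\big(n^{-0.3}\Delta^{-24}\big).
\]
By the Chernoff bound, \emph{w.e.p.}\ either there are at most $n^{0.53}$ promising steps, or there are $\Omega(n^{0.23}\Delta^{-24})$ successful steps. The latter is impossible on $\cE$.
\end{proof}

Let $\cE'\subseteq\cE$ be the event that, in addition, there are at most $n^{0.53}$ promising steps and every large full epoch has at least $W$ quiet steps. This event holds \emph{w.e.p.}

\begin{proposition}\label{prop:deficiency}
For each large epoch $i$,
\[
\E\big[\df(H_i)\,\mathbf 1_{\cE'}\,\mathbf 1_{\{\text{epoch $i$ is full}\}}\big]
=O\big(a_i^{-2}\ln(2/a_i)\big).
\]
\end{proposition}

\begin{proof}
For $1\le j\le W$, let $\kappa_j=\kappa(G_{t+1})$, where $t$ is the $j$-th quiet step of epoch $i$. Put $\kappa_j=0$ if there is no such step, or if $G_t$ or $G_{t+1}$ is not typical. Since $t+1$ is a stopping time for $(\cF_s)$, Lemma~\ref{lem:trap} gives $\E\kappa_j=O(a_i^{-2}\ln(2/a_i))$.

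Suppose that $\cE'$ holds and the epoch is full. Then at least half of these $W$ steps are not promising. For each step that is not, \eqref{eq:def} gives $\df(H_i)\le L_i+\kappa_j+2$. Averaging over them,
\[
\df(H_i)\le L_i+2+\frac2W\sum_{j=1}^W\kappa_j.
\]
The result follows from Lemma~\ref{lem:epoch}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

By Subsection~\ref{sec:warm}, we may assume~\eqref{eq:range}. We bound the expectation of the running time in Proposition~\ref{prop:cost}. This time is at most a fixed polynomial in $n$ and $S_0$. By the Cauchy--Schwarz inequality, the complement of $\cE'$ contributes $o(1)$.

On $\cE'$, we have $n+S_0=O(qn^2)$, and there are $O(\ln n)$ nonempty epochs. In each of them, $Y(H_i)\le n^{0.22}$ and $J_i\le n^{0.22}$. So the terms $(Y(H_i)+J_i)J_i$ sum to $\tO(n^{0.44})$, and it remains to bound $\sum_iX(H_i)J_i$.

If $2^i<2n^{0.85}$, then $(C_1)$ gives $X(H_i)=\tO(n^{0.775})$. These epochs contribute $\tO(n^{0.995})$ in total.

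If $2^i\ge2n^{0.85}$ and epoch $i$ is nonempty, then epoch $i-1$ is large and full, and $H_i'=H_{i-1}$. Moreover, $X(H_i)=O(a_i2^i)$. By Lemma~\ref{lem:epoch} and Proposition~\ref{prop:deficiency}, the expected contribution of epoch $i$ on $\cE'$ is
\[
O\big(2^ia_i^{-1}\ln(2/a_i)\big).
\]
For $1/q\le2^i\le4qn^2$ we have $a_i=1$, and these terms sum to $O(qn^2)$. For $2^i<1/q$ we have $2^i=a_i^2/q$, and consecutive values of $a_i$ have ratio $\sqrt2$. These terms sum to
\[
O\Big(\frac1q\sum_{i:\,a_i<1}a_i\ln(2/a_i)\Big)=O(1/q)=O(n).
\]
The expected running time is therefore $O(qn^2)$, as required. \qed

\section{Conclusion}

We have shown that a maximum matching of $G(n,p)$ can be found in linear expected time at every density. We made no attempt to optimize the constant. The algorithm uses $p$ only for the reductions in Subsection~\ref{sec:warm}.

Several related questions are not answered here. When $1\ll np\ll\ln n$, an algorithm with random access to the adjacency lists might not need to read most of them, and one may ask whether expected time $O(n)$ is possible. It would also be interesting to treat random bipartite graphs. There the two sides of the core need not have equal size, so Proposition~\ref{prop:deficiency} would have to account for their imbalance.

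\begin{thebibliography}{99}

\bibitem{Ana} M. Anastos. On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time. arXiv:2107.03523, 2021.

\bibitem{AF} M. Anastos and A. Frieze. Finding maximum matchings in random regular graphs in linear expected time. \emph{Random Structures \& Algorithms}, 58, 2021.

\bibitem{AFP} J. Aronson, A. Frieze, and B. Pittel. Maximum matchings in sparse random graphs: Karp--Sipser revisited. \emph{Random Structures \& Algorithms}, 12, 1998.

\bibitem{BMST} H. Bast, K. Mehlhorn, G. Sch\"afer, and H. Tamaki. Matching algorithms are fast in sparse random graphs. \emph{Theory of Computing Systems}, 39, 2006.

\bibitem{BC} T. Budzinski and A. Contat. The critical Karp--Sipser core of Erd\H{o}s--R\'enyi random graphs. Preprint, 2024.

\bibitem{CFM} P. Chebolu, A. Frieze, and P. Melsted. Finding a maximum matching in a sparse random graph in $O(n)$ expected time. \emph{Journal of the ACM}, 57, 2010.

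\bibitem{Edm} J. Edmonds. Paths, trees, and flowers. \emph{Canadian Journal of Mathematics}, 17, 1965.

\bibitem{FP} A. Frieze and B. Pittel. Perfect matchings in random graphs with prescribed minimal degree. In \emph{Mathematics and Computer Science III}. Birkh\"auser, 2004.

\bibitem{GT} H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{Journal of Computer and System Sciences}, 30, 1985.

\bibitem{GMP} P. Gao, C. MacRury, and P. Pra\l{}at. Perfect matchings in the semi-random graph process. arXiv:2105.13455, 2021.

\bibitem{KS} R. M. Karp and M. Sipser. Maximum matchings in sparse random graphs. In \emph{Proceedings of FOCS}, 1981.

\bibitem{LP} L. Lov\'asz and M. D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{MV} S. Micali and V. V. Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. In \emph{Proceedings of FOCS}, 1980.

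\bibitem{Mot} R. Motwani. Average-case analysis of algorithms for matchings and related problems. \emph{Journal of the ACM}, 41, 1994.

\bibitem{NSS} R. Nenadov, A. Steger, and P. Su. An $O(n)$ time algorithm for finding Hamilton cycles with high probability. In \emph{Proceedings of ITCS}, 2021.

\bibitem{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
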